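\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\operatorname}

\begin{document}

\title[Dynamical balls and conformal measures]{Dynamical balls and conformal measures of Anosov groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Oh proved that a conformal measure of a Zariski dense Anosov subgroup gives the limit set mass one when its dimension is critical and mass zero otherwise, and that each critical dimension carries exactly one conformal measure. We give a short proof of this theorem. By packing dynamical balls in the Furstenberg boundary, we show that every conformal measure of critical dimension dominates a multiple of the Patterson-Sullivan measure. This one inequality determines the support and gives uniqueness at the same time.
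\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ denotes a connected semisimple real algebraic group. A theorem of Lee and Oh \cite{LO} says that, for an Anosov subgroup of $G$, the dimension of a conformal measure decides whether the measure lives on the limit set. The purpose of this paper is to prove their theorem by an elementary packing argument.

We begin with notation. Fix a minimal parabolic subgroup $P=MAN$, the corresponding closed Weyl chamber $\fa^+\subset\fa=\op{Lie}A$, and a maximal compact subgroup $K$ with $G=K(\exp\fa^+)K$. The Cartan projection $\mu:G\to\fa^+$ is given by $g\in K\exp(\mu(g))K$. A finitely generated discrete subgroup $\Ga<G$, with word length $|\cdot|$, is \emph{Anosov} if for some $C,C'>0$,
\begin{equation}\label{anosov}
\alpha(\mu(\ga))\ge C|\ga|-C'\quad\text{for all $\ga\in\Ga$ and all simple roots $\alpha$.}
\end{equation}

\subsection*{Support and uniqueness}
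Let $\F=G/P$, and let $\sigma:G\times\F\to\fa$ be the Iwasawa cocycle: $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. For $\psi\in\fa^*$, a Borel probability measure $\la$ on $\F$ is \emph{$(\Ga,\psi)$-conformal}, or $\Ga$-conformal of \emph{dimension} $\psi$, if
\begin{equation}\label{conformal}
\la(\ga E)=\int_E e^{-\psi(\sigma(\ga,\xi))}\,d\la(\xi)
\quad\text{for all $\ga\in\Ga$ and Borel $E\subset\F$.}
\end{equation}
This is the definition in \cite{LO}, in integrated form.

Suppose that $\Ga$ is Zariski dense. Then $\F$ has exactly one $\Ga$-minimal subset, the limit set $\La$ \cite{Ben}. Write $\mathcal L$ for the asymptotic cone of $\mu(\Ga)$ and $\psi_\Ga$ for the growth indicator (see Section \ref{s2}). A form $\psi\in\fa^*$ is \emph{$\Ga$-critical} if $\psi\ge\psi_\Ga$, with equality at some point of $\mathcal L\cap\op{int}\fa^+$.

\begin{thm}[Lee-Oh {\cite[Thm. 1.2]{LO}}]\label{main}
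Suppose that $\Ga<G$ is Zariski dense and Anosov, and let $\psi\in\fa^*$.
\begin{enumerate}
\item If $\psi$ is $\Ga$-critical, there is exactly one $(\Ga,\psi)$-conformal measure $\la$ on $\F$, and $\la(\La)=1$.
\item Otherwise, $\la(\La)=0$ for every $(\Ga,\psi)$-conformal measure $\la$ on $\F$.
\end{enumerate}
\end{thm}

For convex cocompact subgroups of $\op{SO}(n,1)$ this goes back to Sullivan \cite{Su}. When $\op{rank}G\le3$, part (1) is due to Edwards, Lee and Oh \cite{ELO}.

\subsection*{Poincar\'e series and Lebesgue measure}
Two further results of \cite{LO} come with the proof. In both, $\Ga$ is as in Theorem \ref{main}.

\begin{cor}\label{dich}
For a $(\Ga,\psi)$-conformal measure $\la$, we have
$$\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}=\infty
\;\Leftrightarrow\;\psi\text{ is $\Ga$-critical}
\;\Leftrightarrow\;\la(\La)=1
\;\Leftrightarrow\;\la(\La)>0.$$
\end{cor}

All limit points of an Anosov subgroup are conical, so these are the first four conditions in the dichotomy \cite[Thm. 1.4]{LO}. The remaining conditions there concern ergodicity and conservativity. They are not part of Theorem \ref{main}, and we do not treat them.

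\begin{cor}\label{ahlfors}
If $\La$ has positive Lebesgue measure, then $\La=\F$, the rank of $G$ is one, and $\Ga$ is cocompact.
\end{cor}

\subsection*{Comparison of conformal measures}
The heart of the paper is the following inequality, in which nothing is assumed about the supports of the measures or about the Poincar\'e series.

\begin{thm}\label{comp}
Suppose that $\Ga<G$ is Zariski dense and Anosov. If $\nu$ and $\la$ are $\Ga$-conformal measures on $\F$ of the same dimension, there is $D>0$ such that
$$\nu(E)\le D\,\la(E)\quad\text{for every Borel subset $E\subset\La$.}$$
\end{thm}

To prove it, we fix a $K$-invariant Riemannian distance $d$ on $\F$ and set
\begin{equation}\label{dn}
d_n(\xi,\eta)=\max_{h\in\Ga,\;|h|\le n}d(h^{-1}\xi,h^{-1}\eta).
\end{equation}
For a suitable $r>0$, the $\nu$-mass of a $d_n$-ball of radius $r$ about a limit point is at most a constant times the $\la$-mass of the concentric ball of radius $r/2$. Since $d_n$ is a metric on the whole of $\F$, the smaller balls about $r$-separated points are disjoint in $\F$, and not only in $\La$. Thus there are no overlaps to estimate, even though $\la$ might a priori live outside $\La$. Summing over a maximal separated set gives Theorem \ref{comp}. Theorem \ref{main}(1) follows by subtracting from $\la$ the largest possible multiple of the Patterson-Sullivan measure.

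\begin{rmk}
The proof in \cite{LO} starts from the divergence of the Poincar\'e series at a critical form. It establishes coarse additivity of $\mu$ and a multiplicity bound for shadows, estimates correlations of a Bowen-Margulis-Sullivan measure on $\Ga\backslash G$, and applies a second moment Borel-Cantelli lemma. Uniqueness then rests on a separate theorem for measures on $\La$ \cite{LO1}. Kim, Oh and Wang \cite[Sec. 8]{KOW} extended the result to transverse subgroups, running the second moment argument on shadows by means of the Kochen-Stone lemma. See also \cite{CZZ} for measures on the limit set, and \cite[Sec. 7]{BCZZ}, \cite[Thm. 4.1]{KZ} for axiomatic versions. These later works cover more groups than we do. For Anosov subgroups, the present proof needs none of the steps just listed, and divergence is one of its conclusions.
\end{rmk}

\begin{rmk}
Comparing conformal measures through the masses of small balls is the method of Sullivan \cite{Su} and Coornaert \cite{Co}. For Anosov subgroups, it was developed by Dey and Kapovich \cite{DK} and by Dey, Kim and Oh \cite{DKO}, for measures and premetrics on $\La$; Proposition \ref{balls} is a counterpart on $\F$ of the comparison of balls and shadows in \cite[Thm. 6.2]{DKO}. Dynamical balls and separated sets are borrowed from Bowen \cite{Bo}. Their version \eqref{dn} for groups comes from the entropy theory of Ghys, Langevin and Walczak \cite{GLW}, which was applied to boundaries of hyperbolic groups in \cite{BW}. Our contribution is to use these metrics for conformal measures not known to be supported on $\La$.
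\end{rmk}

\subsection*{Organization}
Section \ref{s2} states the background results that we quote. Section \ref{s3} describes the $d_n$-balls about limit points. Section \ref{s4} contains the proofs of the statements above.

\section{Preliminaries}\label{s2}

From now on, $\Ga<G$ is Zariski dense and Anosov. Let $w_0\in K$ represent the longest Weyl element, and put $e^+=P$, $e^-=w_0P\in\F$ and $N^-=w_0Nw_0^{-1}$. Let $\F^{(2)}=G(e^+,e^-)$ be the open $G$-orbit in $\F\times\F$. The map $v\mapsto ve^+$ is a homeomorphism from $N^-$ onto the open set
\begin{equation}\label{cell}
N^-e^+=\{\xi\in\F:(\xi,e^-)\in\F^{(2)}\}.
\end{equation}
The cocycle $\sigma$ is continuous, vanishes on $K\times\F$, and satisfies
$$\sigma(gh,\xi)=\sigma(g,h\xi)+\sigma(h,\xi),\qquad \sigma(a,e^+)=\log a\quad(a\in A).$$

\subsection*{The boundary map}
For each $\ga\in\Ga$, choose $k_\ga\in K$ such that $\ga\in k_\ga\exp(\mu(\ga))K$, and set $f(\ga)=k_\ga e^+$. The following is the basic structure theorem for Anosov subgroups.

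\begin{thm}[{\cite[Thm. 1.4]{KLP}}; see also \cite{GGKW}, \cite{BPS}]\label{boundary}
The group $\Ga$ is word hyperbolic, and $f$ extends to a continuous map $\Ga\cup\partial\Ga\to\F$. The extension restricts to an equivariant homeomorphism $\partial\Ga\to\La$, and $(\xi,\eta)\in\F^{(2)}$ for all distinct $\xi,\eta\in\La$.
\end{thm}

We identify $\partial\Ga$ with $\La$. For $x,y,z\in\Ga$, the Gromov product is
$$(x|y)_z=\tfrac12\left(|z^{-1}x|+|z^{-1}y|-|x^{-1}y|\right).$$
Extend it to $x,y\in\Ga\cup\partial\Ga$ as the infimum of $\liminf(x_i|y_i)_z$ over sequences $x_i\to x$, $y_i\to y$ in $\Ga$. It is invariant under left translation, and $0\le(x|y)_z\le|z^{-1}x|$ when $x\in\Ga$. By hyperbolicity, there is $\delta\ge0$ such that
\begin{equation}\label{hyp}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta
\end{equation}
for all $x,y,w\in\Ga\cup\partial\Ga$ and $z\in\Ga$. If two sequences $x_i,y_i$ in $\Ga\cup\partial\Ga$ tend to the same point of $\partial\Ga$, then $(x_i|y_i)_e\to\infty$. See \cite[Sec. 5]{Va}.

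\subsection*{The growth indicator}
Let $\|\cdot\|$ be the norm on $\fa$ given by the Killing form. The function $\psi_\Ga$ is positively homogeneous. Its value at a unit vector $u$ is the infimum, over open cones $\mathcal C\ni u$, of the abscissa of convergence of $t\mapsto\sum_{\mu(\ga)\in\mathcal C}e^{-t\|\mu(\ga)\|}$. It equals $-\infty$ outside $\mathcal L$. The next theorem holds for all Zariski dense discrete subgroups.

\begin{thm}[Quint {\cite[Thms. 8.1 and 8.4]{Q2}}]\label{quint}
Let $\psi\in\fa^*$.
\begin{enumerate}
\item If a $(\Ga,\psi)$-conformal measure exists, then $\psi\ge\psi_\Ga$.
\item If $\psi$ is $\Ga$-critical, there is a $(\Ga,\psi)$-conformal measure $\nu$ with $\nu(\La)=1$ (a Patterson-Sullivan measure).
\end{enumerate}
\end{thm}

\begin{lem}[cf. {\cite[Lem. III.1.3]{Q1}}]\label{conv}
If $\psi\ge\psi_\Ga$ and $\psi$ is not $\Ga$-critical, then $\sum_{\ga\in\Ga}e^{-\psi(\mu(\ga))}<\infty$.
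\end{lem}

\begin{proof}
Since $\|\mu(\ga)\|=O(|\ga|)$, the inequality \eqref{anosov} gives $\mathcal L-\{0\}\subset\op{int}\fa^+$. So for each unit vector $u\in\fa^+$ there is $t$ with $\psi_\Ga(u)<t<\psi(u)$. On a small open cone $\mathcal C\ni u$ we have $\psi\ge t\|\cdot\|$ and $\sum_{\mu(\ga)\in\mathcal C}e^{-t\|\mu(\ga)\|}<\infty$. Finitely many such cones cover $\fa^+-\{0\}$.
\end{proof}

\section{Uniform bounds on dynamical balls}\label{s3}

Write $B(\xi,s)$ and $B_n(\xi,s)$ for the open balls in $\F$ with respect to $d$ and $d_n$. Diameters and neighborhoods always refer to $d$. Given $r>0$, define for $g\in\Ga$
$$\La_g=\{\xi\in\La:(g^{-1}|\xi)_e\le2\delta\},\qquad U_g=\bigcup_{\xi\in\La_g}B(\xi,r).$$
Our goal in this section is the following.

\begin{prop}\label{balls}
For every sufficiently small $r>0$, there is $\e>0$ with the following property. If $\xi\in\La$, and $\ga$ is the element of length $n$ on a geodesic ray from $e$ to $\xi$, then
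$$\ga B(\ga^{-1}\xi,\e)\subset B_n(\xi,r/2)\subset B_n(\xi,r)\subset\ga U_\ga.$$
\end{prop}

We first show that $g$ contracts $U_g$ with bounded distortion. The computation is the usual one behind the shadow lemma (cf. \cite[Lem. 8.2]{Q2}).

\begin{lem}\label{contract}
For every sufficiently small $r>0$:
\begin{enumerate}
\item $\sup\{\|\sigma(g,\eta)-\mu(g)\|:g\in\Ga,\ \eta\in U_g\}<\infty$;
\item $\op{diam}(gU_g)\to0$ as $|g|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ell_g=w_0k_{g^{-1}}^{-1}\in K$. Inverting the Cartan decomposition of $g^{-1}$ gives
$$g\in K\exp(\mu(g))\ell_g,\qquad\text{and}\qquad \ell_gf(g^{-1})=e^-.$$
Let $Y$ be the closed set $\F-N^-e^+$. We claim that if $r$ is small, then for all but finitely many $g$,
\begin{equation}\label{away}
d(\ell_g\xi,Y)\ge2r\quad\text{for all $\xi\in\La_g$.}
\end{equation}
If not, there are $g_i\to\infty$ and $\xi_i\in\La_{g_i}$ with $d(\ell_{g_i}\xi_i,Y)\to0$. Along a subsequence, $\ell_{g_i}\to\ell\in K$, $\xi_i\to\xi\in\La$ and $g_i^{-1}\to\zeta\in\partial\Ga=\La$. Then $\ell\xi\in Y$, and $\ell\zeta=e^-$ by continuity of $f$. So $(\xi,\zeta)\notin\F^{(2)}$ by \eqref{cell}, and Theorem \ref{boundary} forces $\xi=\zeta$. This contradicts $(g_i^{-1}|\xi_i)_e\le2\delta$, and the claim follows.

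Finitely many $g$ affect neither (1) nor (2), so we may assume \eqref{away}. The set $V=\{v\in N^-:d(ve^+,Y)\ge r\}$ is compact, and $\ell_gU_g\subset Ve^+$ since $\ell_g$ is an isometry. Write $g=ka\ell_g$ with $k\in K$ and $a=\exp\mu(g)$, and write $\eta\in U_g$ as $\eta=\ell_g^{-1}ve^+$ with $v\in V$. From $g\ell_g^{-1}v=k(ava^{-1})a$ we obtain
$$g\eta=k(ava^{-1})e^+,\qquad
\sigma(g,\eta)=\mu(g)+\sigma(ava^{-1},e^+)-\sigma(v,e^+).$$
By \eqref{anosov}, $ava^{-1}\to e$ uniformly in $v\in V$ as $|g|\to\infty$. Hence the first identity gives (2), and the second gives (1).
\end{proof}

\subsection*{Proof of Proposition \ref{balls}}
Take $r$ as in Lemma \ref{contract}. Then $\op{diam}(gU_g)<r/2$ for all but finitely many $g\in\Ga$, and each remaining $g$ is uniformly continuous on $\F$. So there is $0<\e\le r$ such that
\begin{equation}\label{equi}
gB(\zeta,\e)\subset B(g\zeta,r/2)\quad\text{for all $g\in\Ga$ and $\zeta\in\La_g$.}
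\end{equation}

Let $\xi,\ga,n$ be as in the statement, and let $|h|\le n$. Since $|h|\le|\ga|$,
$$(e|h)_\ga\ge\tfrac12|\ga^{-1}h|\ge\tfrac12(h|\xi)_\ga.$$
As $\ga$ lies on a ray from $e$ to $\xi$, \eqref{hyp} now gives $0=(e|\xi)_\ga\ge\frac12(h|\xi)_\ga-\delta$. Therefore $(\ga^{-1}h|\ga^{-1}\xi)_e\le2\delta$, that is,
\begin{equation}\label{member}
\ga^{-1}\xi\in\La_{h^{-1}\ga}\quad\text{whenever $|h|\le n$.}
\end{equation}
By \eqref{equi} with $g=h^{-1}\ga$, we get $h^{-1}\ga B(\ga^{-1}\xi,\e)\subset B(h^{-1}\xi,r/2)$ for all $|h|\le n$. This is the first inclusion. For the last one, $\ga^{-1}B_n(\xi,r)\subset B(\ga^{-1}\xi,r)$ because $|\ga|=n$, and this ball lies in $U_\ga$ by \eqref{member} with $h=e$. \qed

\section{Comparison and uniqueness of conformal measures}\label{s4}

Fix $r$ and $\e$ for which Proposition \ref{balls} and Lemma \ref{contract} hold, and let $\psi\in\fa^*$. By \eqref{conformal} and Lemma \ref{contract}(1), there is $c\ge1$ such that every $(\Ga,\psi)$-conformal measure $\la$ satisfies
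\begin{equation}\label{mass}
c^{-1}e^{-\psi(\mu(\ga))}\la(W)\le\la(\ga W)\le c\,e^{-\psi(\mu(\ga))}
\end{equation}
for all $\ga\in\Ga$ and all Borel $W\subset U_\ga$.

\subsection*{Proof of Theorem \ref{comp}}
Let $\psi$ be the common dimension. The support of $\la$ is non-empty, closed and $\Ga$-invariant, so it contains $\La$. Since $\La$ is compact, it follows that
$$m:=\inf_{\zeta\in\La}\la(B(\zeta,\e))>0.$$
Put $D=c^2/m$. For $\xi\in\La$ and $n\ge1$, choose $\ga$ as in Proposition \ref{balls}. That proposition and \eqref{mass} give
\begin{equation}\label{ball}
\nu(B_n(\xi,r))\le c\,e^{-\psi(\mu(\ga))}\le D\,\la\big(\ga B(\ga^{-1}\xi,\e)\big)\le D\,\la(B_n(\xi,r/2)).
\end{equation}

By inner regularity, we may assume that $E\subset\La$ is compact. Let $S\subset E$ be a maximal subset whose points are at mutual $d_n$-distance at least $r$; it is finite, as $d_n$ is continuous. The balls $B_n(\xi,r)$, $\xi\in S$, cover $E$. The balls $B_n(\xi,r/2)$, $\xi\in S$, are pairwise disjoint. By Proposition \ref{balls}, they lie in the closed neighborhood $E_n$ of $E$ of radius $t_n=\max_{|\ga|=n}\op{diam}(\ga U_\ga)$. So \eqref{ball} gives
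$$\nu(E)\le\sum_{\xi\in S}\nu(B_n(\xi,r))\le D\sum_{\xi\in S}\la(B_n(\xi,r/2))\le D\,\la(E_n).$$
By Lemma \ref{contract}(2), $t_n\to0$. Since $E$ is closed, $\la(E_n)\to\la(E)$. \qed

\subsection*{Proof of Theorem \ref{main}}
(1) Let $\nu$ be given by Theorem \ref{quint}(2), and let $\la$ be any $(\Ga,\psi)$-conformal measure. We must show that $\la=\nu$. Let $t\in[0,1]$ be the largest number with $t\nu\le\la$. Suppose that $t<1$. Since \eqref{conformal} is linear in the measure,
$$\la'=\frac{\la-t\nu}{1-t}$$
is again a $(\Ga,\psi)$-conformal measure. As $\nu(\La)=1$, Theorem \ref{comp} gives $\nu\le D\la'$ for some $D>0$. Then $\big(t+\frac{1-t}{D}\big)\nu\le\la$, against the choice of $t$. Hence $\nu\le\la$, and so the two probability measures are equal.

(2) By Proposition \ref{balls}, for each $n$ the sets $\ga U_\ga$ with $|\ga|=n$ cover $\La$. By \eqref{mass}, for any $\psi$ and any $(\Ga,\psi)$-conformal measure $\la$,
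\begin{equation}\label{sphere}
\la(\La)\le c\sum_{|\ga|=n}e^{-\psi(\mu(\ga))}.
\end{equation}
If $\psi$ is not $\Ga$-critical, the right side tends to $0$ as $n\to\infty$, by Theorem \ref{quint}(1) and Lemma \ref{conv}. \qed

\subsection*{Proof of Corollary \ref{dich}}
If the series diverges, then $\psi$ is $\Ga$-critical by Theorem \ref{quint}(1) and Lemma \ref{conv}. If $\psi$ is $\Ga$-critical, then $\la(\La)=1$ by Theorem \ref{main}. If $\la(\La)>0$, summing \eqref{sphere} over $n$ shows that the series diverges. \qed

\subsection*{Proof of Corollary \ref{ahlfors}}
(Compare \cite{KOW}, which treats all flag manifolds.) The $K$-invariant probability measure on $\F$ is $\Ga$-conformal \cite[Lem. 6.3]{Q2} and has full support. If it charges the closed set $\La$, it gives $\La$ mass one by Theorem \ref{main}, and so $\La=\F$. By Theorem \ref{boundary}, $(e^+,we^+)\in\F^{(2)}$ for every Weyl element $w\ne e$. The Bruhat decomposition then shows that the Weyl group is $\{e,w_0\}$, so $G$ has rank one. In rank one, Anosov subgroups are convex cocompact, and a convex cocompact subgroup with full limit set is cocompact. \qed

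\begin{thebibliography}{99}

\bibitem{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem{BW} A. Bi\'s and P. Walczak, \emph{Boundary entropy of a hyperbolic group}, arXiv:math/9812055.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu and A. Zimmer, \emph{Patterson-Sullivan theory for coarse cocycles}, arXiv:2404.09713.

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem{Bo} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974/75), 193--202.

\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, \emph{Patterson-Sullivan measures for transverse subgroups}, arXiv:2304.11515.

\bibitem{Co} M. Coornaert, \emph{Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

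\bibitem{DK} S. Dey and M. Kapovich, \emph{Patterson-Sullivan theory for Anosov subgroups}, arXiv:1904.10196.

\bibitem{DKO} S. Dey, D. M. Kim and H. Oh, \emph{Ahlfors regularity of Patterson-Sullivan measures of Anosov groups and applications}, arXiv:2401.12398.

\bibitem{ELO} S. Edwards, M. Lee and H. Oh, \emph{Uniqueness of conformal measures and local mixing for Anosov groups}, arXiv:2111.12752.

\bibitem{GLW} \'E. Ghys, R. Langevin and P. Walczak, \emph{Entropie g\'eom\'etrique des feuilletages}, Acta Math. 160 (1988), 105--142.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018), 3827--3923.

\bibitem{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

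\bibitem{KZ} D. M. Kim and A. Zimmer, \emph{Rigidity for Patterson-Sullivan systems with applications to random walks and entropy rigidity}, arXiv:2505.16556.

\bibitem{LO1} M. Lee and H. Oh, \emph{Invariant measures for horospherical actions and Anosov groups}, arXiv:2008.05296.

\bibitem{LO} M. Lee and H. Oh, \emph{Dichotomy and measures on limit sets of Anosov groups}, arXiv:2203.06794.

\bibitem{Q1} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. 77 (2002), 563--608.

\bibitem{Q2} J.-F. Quint, \emph{Mesures de Patterson-Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002), 776--809.

\bibitem{Su} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\bibitem{Va} J. V\"ais\"al\"a, \emph{Gromov hyperbolic spaces}, Expo. Math. 23 (2005), 187--231.

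\end{thebibliography}

\end{document}
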